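\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Angle doubling and the dimension of the Thue-Morse spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Liu and Qu that the Hausdorff dimension of the spectrum of the Thue-Morse Hamiltonian is bounded below by a positive constant independent of the coupling. The proof gives the sharp constant $1$, recently found by Liu and Lv. We compare the trace recurrence with angle doubling and map subsets of the spectrum onto explicit self-similar sets by a H\"older map.
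\end{abstract}

\maketitle

\section{Introduction}

Since the work of Axel and Peyri\`ere \cite{AP} and Bellissard \cite{B}, the Thue-Morse Hamiltonian has been studied through its trace polynomials. We begin by fixing notation for them. Let $S$ be the substitution $a\mapsto ab$, $b\mapsto ba$. For $\lambda,E\in\R$ put
$$
\tau(a)=\begin{bmatrix}E-\lambda&-1\\1&0\end{bmatrix},\qquad
\tau(b)=\begin{bmatrix}E+\lambda&-1\\1&0\end{bmatrix},
$$
and $\tau(w_1\cdots w_k)=\tau(w_k)\cdots\tau(w_1)$. The matrices $A_n=\tau(S^n(a))$ and $B_n=\tau(S^n(b))$ satisfy $A_{n+1}=B_nA_n$ and $B_{n+1}=A_nB_n$. So for $n\ge1$ they have a common trace $h_n(E)$, the $n$-th {\it trace polynomial}. Since $h_{n+2}=\tr(A_n^2B_n^2)$, the Cayley-Hamilton theorem gives
\begin{equation}\label{recurrence}
\begin{gathered}
h_1(E)=E^2-\lambda^2-2,\qquad h_2(E)=(E^2-\lambda^2)^2-4E^2+2,\\
2-h_{n+2}=h_n^2\,(2-h_{n+1})\qquad(n\ge1).
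\end{gathered}
\end{equation}

\subsection{Zero coupling}\

If $\lambda=0$ and $E=|1+e^{it}|$, then $h_{n+1}(E)=2\cos 2^nt$. In other words, the traces are twice the real parts of the orbit of $e^{it}$ under $z\mapsto z^2$.

\subsection{Arbitrary coupling}\

A similar exact description holds for every $\lambda$. Put
$$
R=\sqrt{1+\lambda^2},\qquad F(z)=z^2+1-|z|^2\quad(z\in\C).
$$
We will see that for $E=|1+Re^{it}|$ the traces are twice the real parts of the orbit of $Re^{it}$ under $F$. On the unit circle $F$ doubles angles. Our task is to find many $t$ whose orbits approach this circle rapidly.

\subsection{The spectrum of the Thue-Morse Hamiltonian}\

Let $u_1u_2\cdots$ be the fixed point of $S$ beginning with $a$. For $n\ge1$ set $v(n)=v(1-n)=1$ if $u_n=a$, and $v(n)=v(1-n)=-1$ if $u_n=b$. The {\it Thue-Morse Hamiltonian} with coupling $\lambda$ is the operator on $\ell^2(\Z)$ given by
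$$
(H_{\lambda,v}\psi)(n)=\psi(n+1)+\psi(n-1)+\lambda v(n)\psi(n).
$$
Liu and Qu \cite[Theorem 1.1]{LQ1} proved that its spectrum satisfies $\dim_H\sigma(H_{\lambda,v})\ge C$ for all $\lambda$, with an absolute constant $C>0$. We give a new proof, which yields $C=1$.

\begin{thm}\label{main}
For every $\lambda\in\R$,
$$
\dim_H\sigma(H_{\lambda,v})=1.
$$
\end{thm}

\begin{rem}
{\rm
For $\lambda\ne0$ the spectrum has Lebesgue measure zero \cite{B,BG}. The lower bound of \cite{LQ1}, made explicit as $\ln2/(140\ln2.1)$ in \cite{LQ2}, contrasts with the Fibonacci Hamiltonian, for which the dimension tends to $0$ at large coupling \cite{DEGT}. It is proved by estimating the Taylor coefficients of rescaled trace polynomials near their zeros.

The value $1$ is due to Liu and Lv \cite{LL}, which is the closest earlier work. They treat \eqref{recurrence} as a perturbation of the Chebyshev map and build a nested family of subintervals of Floquet bands. They select the intervals by means of a central limit theorem for the unbounded observable $\ln(4\sin^2\pi x)$, and then estimate their lengths.
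}
\end{rem}

\begin{rem}
{\rm
Our proof has three steps. First, by the intermediate value theorem, the itinerary through the quadrants of any angle $\theta\in[0,\pi)$ under doubling is realized by an energy in the spectrum. Second, a run of about $m$ zeros in the binary expansion of $\theta/2\pi$ shrinks the distance to the unit circle by a factor $2^{-cm^2}$. Sparse runs therefore force convergence to the circle at any exponential rate we like. Third, such fast convergence makes $\theta$ a H\"older function of the energy, with exponent close to $1$, even though we use only the crudest Lipschitz bound for $F$.

No band structure, limit theorem or estimate of interval lengths is needed, and neither is the convergence theorem for germs in \cite{LQ1}. We quote only textbook facts on Hausdorff dimension, which are stated in Section \ref{sec-4}.
}
\end{rem}

\begin{rem}
{\rm
Several ingredients are known. The map $F$ is a square-root form of the planar trace map of \cite{AP,B}. In the variables $4(\operatorname{Im}z)^2$ and $4(1-|z|^2)$ it becomes Sharkovskii's Lotka-Volterra map, studied in \cite{Sw,BGLL}. The deviation $d_n$ below and its recurrence appear, up to normalization, in \cite{LL}. So does its superexponential decay while the traces stay near $2$, which is used there to find an initial band. The function $\Theta$ comes from the usual construction of a semiconjugacy to the doubling map \cite{KH}, and we estimate it as one estimates a Weierstrass series.
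}
\end{rem}

Section \ref{sec-2} compares the trace recurrence with angle doubling. Section \ref{sec-3} produces orbits that converge rapidly to the unit circle. Section \ref{sec-4} contains the H\"older estimate and the proof of Theorem \ref{main}.

\section{Comparison with angle doubling}\label{sec-2}

From now on $\lambda$ is fixed.

\subsection{The traces as a planar orbit}\

For $t\in[0,\pi]$ and $n\ge0$ define
$$
E(t)=|1+Re^{it}|,\qquad z_n=x_n+iy_n=F^n(Re^{it}),\qquad d_n=|z_n|^2-1 .
$$
We call $d_n$ the {\it deviation}. The definition of $F$ gives
\begin{equation}\label{xy}
x_{n+1}=1-2y_n^2,\qquad y_{n+1}=2x_ny_n,
\end{equation}
and hence
\begin{equation}\label{dev}
d_0=\lambda^2,\qquad d_{n+1}=4y_n^2\,d_n.
\end{equation}
In particular $|z_n|\ge1$ for all $n$.

\begin{lem}\label{trace}
For $n\ge0$ we have $h_{n+1}(E(t))=2x_n(t)$.
\end{lem}

\begin{proof}
Since $E(t)^2=(1+x_0)^2+y_0^2=\lambda^2+2+2x_0$, we get $h_1=2x_0$ and
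$$
h_2=(2+2x_0)^2-4(1+x_0)^2-4y_0^2+2=2x_1 .
$$
By \eqref{xy}, $2-2x_{n+2}=16x_n^2y_n^2=(2x_n)^2(2-2x_{n+1})$, which is the recurrence in \eqref{recurrence}.
\end{proof}

The next fact goes back to \cite{AP,B}. We include its proof.

\begin{lem}\label{zero}
If $h_n(E)=0$ for some $n\ge1$, then $E\in\sigma(H_{\lambda,v})$.
\end{lem}

\begin{proof}
We have $A_n^2=B_n^2=-I$, so $A_{n+2}=A_nB_n^2A_n=I$ and likewise $B_{n+2}=I$. The word $u_1u_2\cdots$ is a concatenation of the blocks $S^{n+2}(a)$ and $S^{n+2}(b)$. Hence the solution
$$
(\psi(k+1),\psi(k))^{T}=\tau(u_1\cdots u_k)(1,0)^{T}\qquad(k\ge0)
$$
of the eigenvalue equation on the right half-line is bounded and equals $1$ infinitely often. Its truncations $\psi_N$ to $[1,N]$ satisfy $\|\psi_N\|\to\infty$, while $\|(H_{\lambda,v}-E)\psi_N\|$ stays bounded. So $H_{\lambda,v}-E$ has no bounded inverse.
\end{proof}

\subsection{The argument of the orbit}\

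For $|z|^2>1/2$ the quotient $F(z)/z^2=1-(|z|^2-1)/z^2$ has positive real part. Its principal argument
$$
g(z)=\operatorname{Arg}\big(F(z)/z^2\big)\in(-\pi/2,\pi/2)
$$
is therefore smooth on this region. It vanishes when $|z|=1$ and when $z$ is real. Define
$$
\varphi_0(t)=t,\qquad \varphi_{n+1}(t)=2\varphi_n(t)+g(z_n(t)).
$$
Then $\varphi_n$ is continuous and $z_n=|z_n|e^{i\varphi_n}$. The orbits with $t=0$ and $t=\pi$ are real, so
\begin{equation}\label{ends}
\varphi_n(0)=0,\qquad \varphi_n(\pi)=2^n\pi.
\end{equation}
Since $g$ is bounded, we may define
\begin{equation}\label{Theta}
\Theta(t):=\lim_{n\to\infty}2^{-n}\varphi_n(t)=t+\sum_{n\ge0}2^{-n-1}g(z_n(t)).
\end{equation}

For every integer $k$ we have
\begin{equation}\label{markov}
\varphi_{n+1}\in[k\pi,(k+1)\pi]\quad\Longrightarrow\quad 2\varphi_n\in[k\pi,(k+1)\pi].
\end{equation}
Indeed, otherwise $2\varphi_n$ would lie outside this interval but within $\pi/2$ of it, so that $(-1)^k\sin2\varphi_n<0\le(-1)^k\sin\varphi_{n+1}$. This is impossible, because $z_n^2$ and $z_{n+1}$ have the same imaginary part.

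\subsection{Realizing an itinerary in the spectrum}\

\begin{prop}\label{itinerary}
For each $\theta\in[0,\pi)$ there is $t=t_\theta\in[0,\pi]$ such that
\begin{itemize}
\item[(i)] $E(t)\in\sigma(H_{\lambda,v})$;
\item[(ii)] $\Theta(t)=\theta$;
\item[(iii)] $x_n(t)\ge0$ whenever $2^n\theta\in[0,\pi/2)+2\pi\Z$.
\end{itemize}
\end{prop}

\begin{proof}
Let $k_n=\lfloor2^{n+1}\theta/\pi\rfloor$ and $I_n=[k_n\pi/2,(k_n+1)\pi/2]$. Then
$$
2^n\theta\in I_n\subset[0,2^n\pi],\qquad I_{n+1}\subset[k_n\pi,(k_n+1)\pi].
$$
By \eqref{markov}, the compact sets $J_n=\{t\in[0,\pi]:\varphi_n(t)\in I_n\}$ decrease with $n$.

One endpoint of $I_n$ is an odd multiple of $\pi/2$. By \eqref{ends} and the intermediate value theorem, $\varphi_n$ takes this value at some $t_n\in J_n$. Thus $x_n(t_n)=0$, and $E(t_n)\in\sigma(H_{\lambda,v})$ by Lemmas \ref{trace} and \ref{zero}.

Let $t$ be a subsequential limit of $(t_n)$. Then (i) holds because the spectrum is closed. Moreover $t\in J_n$ for all $n$. Hence $|\varphi_n(t)-2^n\theta|\le\pi/2$, which gives (ii). In the situation of (iii), $k_n$ is divisible by $4$, so the cosine is nonnegative on $I_n$.
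\end{proof}

\section{Runs of zeros and decay of the deviation}\label{sec-3}

\subsection{The effect of one run}\

\begin{lem}\label{run}
Let $m\ge1$. If $x_{n+1},\dots,x_{n+m}\ge0$, then $y_n^2\le2^{-m}$.
\end{lem}

\begin{proof}
For $n\le k<n+m$, the inequality $x_{k+1}\ge0$ means $y_k^2\le1/2$. As $|z_k|\ge1$, it follows that $x_k^2\ge1/2$, and so $y_{k+1}^2\ge2y_k^2$ by \eqref{xy}. Therefore $2^{m-1}y_n^2\le y_{n+m-1}^2\le1/2$.
\end{proof}

\subsection{Periodically repeated runs}\

Let $q\ge4$ be an integer so large that
$$
\varepsilon:=4R^2\,2^{-q}\le1,
$$
and put $m=q^2$, $p=q^3$. Define
$$
K_q=\Big\{2\pi\sum_{k\ge1}\omega_k2^{-k}:\ \omega_k\in\{0,1\},\ \ \omega_k=0\text{ if }k\equiv1,\dots,3m\ (\mathrm{mod}\ p)\Big\}.
$$
Then $K_q\subset[0,\pi)$. For each $\theta\in K_q$ fix a point $t_\theta$ as in Proposition \ref{itinerary}, and let $T_q=\{t_\theta:\theta\in K_q\}$. Thus
\begin{equation}\label{Tq}
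E(T_q)\subset\sigma(H_{\lambda,v}),\qquad\Theta(T_q)=K_q.
\end{equation}

\begin{prop}\label{decay}
For $t\in T_q$ and $n\ge0$ we have $d_n(t)\le\lambda^2\varepsilon^n$. In particular $1\le|z_n(t)|\le R$.
\end{prop}

\begin{proof}
Let $t=t_\theta$ with $\theta\in K_q$. For $l\ge0$ and $0\le j\le2m$, the angle $2^{lp+j}\theta$ lies modulo $2\pi$ in $[0,2\pi2^{-m}]\subset[0,\pi/2)$. So $x_{lp+j}\ge0$ by Proposition \ref{itinerary}(iii), and Lemma \ref{run} gives
\begin{equation}\label{small}
y_{lp+j}^2\le2^{-m}\qquad(l\ge0,\ 0\le j<m).
\end{equation}

We now use induction on $n$, the case $n=0$ being \eqref{dev}. Let $n\ge1$ and write $n=lp+j$ with $1\le j\le p$. By \eqref{dev},
$$
d_n=d_{lp}\prod_{k=lp}^{n-1}4y_k^2 .
$$
By the induction hypothesis, each of the $j$ factors is at most $4R^2$. By \eqref{small}, the first $\min(j,m)$ of them are at most $4R^2\,2^{-m}$. Since $m\ge q$ and $m^2=qp$, we have $m\min(j,m)\ge qj$. Hence
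$$
d_n\le d_{lp}\,(4R^2)^j\,2^{-qj}=d_{lp}\,\varepsilon^j\le\lambda^2\varepsilon^n.\qedhere
$$
\end{proof}

\section{The Hausdorff dimension of the spectrum}\label{sec-4}

\subsection{A H\"older estimate}\

\begin{prop}\label{holder}
Let $0<s<1$, and let $q$ be so large that $4R\,\varepsilon^{1-s}\le1$. Then $\Theta$ is H\"older continuous on $T_q$ with exponent $s$.
\end{prop}

\begin{proof}
The function $g$ is smooth near the compact annulus $1\le|z|\le R$, so it is Lipschitz on the annulus, say with constant $M$. As $g$ vanishes on the unit circle, $|g(z)|\le M(|z|-1)\le M(|z|^2-1)$ there. Also $|F(z)-F(w)|\le4R|z-w|$ for $|z|,|w|\le R$.

Take $t,t'\in T_q$ and put $\delta_n=|g(z_n(t))-g(z_n(t'))|$. By Proposition \ref{decay} both orbits stay in the annulus, and we get two bounds:
$$
\delta_n\le MR\,(4R)^n|t-t'|,\qquad \delta_n\le2M\lambda^2\varepsilon^n.
$$
Multiply the $s$-th power of the first by the $(1-s)$-th power of the second. With $M'=(MR)^s(2M\lambda^2)^{1-s}$, this gives
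$$
\delta_n\le M'(4R\,\varepsilon^{1-s})^n|t-t'|^s\le M'|t-t'|^s.
$$
By \eqref{Theta}, $|\Theta(t)-\Theta(t')|\le|t-t'|+M'|t-t'|^s\le(\pi+M')|t-t'|^s$.
\end{proof}

\subsection{Conclusion}\

We use three standard facts (see \cite[Chapters 2 and 9]{F}).
\begin{itemize}
\item[(a)] If $f$ is H\"older on $X$ with exponent $s$, then $\dim_HX\ge s\dim_Hf(X)$.
\item[(b)] A diffeomorphism between open intervals preserves the Hausdorff dimension of subsets, and removing finitely many points does not affect dimension.
\item[(c)] A nonempty compact set that is the disjoint union of $N$ similar copies of itself, each of ratio $r<1$, has Hausdorff dimension $\ln N/\ln(1/r)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<s<1$ and take any $q$ large enough for Proposition \ref{holder}. The set $K_q$ is the disjoint union of the sets $2^{-p}(K_q+2\pi j)$ with $0\le j<2^{p-3m}$. By (c),
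$$
\dim_HK_q=\frac{p-3m}{p}=1-\frac3q.
$$
The function $E(t)=\sqrt{\lambda^2+2+2R\cos t}$ is smooth with negative derivative on $(0,\pi)$. So \eqref{Tq}, (b), (a) and Proposition \ref{holder} give
$$
\dim_H\sigma(H_{\lambda,v})\ge\dim_HE(T_q)=\dim_HT_q\ge s\dim_HK_q=s\Big(1-\frac3q\Big).
$$
Letting $q\to\infty$ and then $s\to1$, we obtain $\dim_H\sigma(H_{\lambda,v})\ge1$. The reverse inequality holds because the spectrum is a subset of $\R$.
\end{proof}

\end{document}
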